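# A short proof of Asai's rationality theorem for elliptic Gauss sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asai proved that the coefficient of a cubic or quartic elliptic Gauss sum is a rational integer times an explicit factor. His proof rests on Matthews' evaluation of the cubic and quartic Gauss sums. We prove the full theorem without citing Matthews' results, and without L-functions, class field theory or reciprocity laws. The new step is an elementary congruence for a product of finite Fourier coefficients. It also gives a short proof of the Cassels–Matthews formulas.

## 1. The theorem

### Notation

Write $\pi_0=3.14159\ldots$, $\rho=\exp(2\pi_0i/3)$ and $\zeta_8=\exp(2\pi_0 i/8)$. Let $(m,\omega)$ be $(3,\rho)$ or $(4,i)$. Let $\mu_m$ be the group of $m$-th roots of unity, and put
$$\mathcal O=\mathbb Z[\omega],\qquad K=\mathbb Q(\omega),\qquad \lambda=1-\omega,\qquad k=(-1)^m,\qquad A=\operatorname{Im}\omega/\pi_0 .$$

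Let $\pi\equiv1\pmod{\lambda^{m-1}}$ be an element of $\mathcal O$ of prime norm $p=mn+1$. Put $U=(\mathcal O/\pi)^\times$, and let $\chi:U\to\mu_m$ be the character with $\chi(r)\equiv r^n\pmod\pi$. Fix a set $S$ of representatives for $U/\mu_m$.

Let $\sigma,\zeta,\wp$ be the Weierstrass functions of the lattice $\mathcal O$. Choose $\varpi>0$ so that $x=\wp/\varpi^2$ and $y=\wp'/\varpi^3$ satisfy $y^2=4x^3-27$ if $m=3$, and $y^2=4x^3-4x$ if $m=4$. Put
$$Z(u)=\varpi^{-1}\bigl(\zeta(u)-\bar u/A\bigr),$$
with $Z=0$ on $\mathcal O$. Then $Z(\bar u)=\overline{Z(u)}$, and $Z(\varepsilon u)=\bar\varepsilon Z(u)$ for $\varepsilon\in\mathcal O^\times$. By Legendre's relation, $Z$ is $\mathcal O$-periodic.

For $m=3$, Asai's functions are
$$\varphi(u)=\frac13\sum_{\varepsilon\in\mu_3}\bar\varepsilon Z\Bigl(u-\frac\varepsilon3\Bigr)=\frac{6x}{y+9},\qquad
\psi(u)=-\frac13\sum_{\varepsilon\in\mu_3}\varepsilon Z\Bigl(u-\frac\varepsilon3\Bigr)=\frac{y-9}{y+9}.$$
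For $m=4$ they are
$$\varphi(u)=\frac\lambda2\Bigl(Z(u+\tfrac i2)-Z(u+\tfrac12)\Bigr)=-\frac{2\lambda x}y,\qquad
\psi(u)=\frac\lambda2\Bigl(Z(u+\tfrac\lambda4)-Z(u-\tfrac\lambda4)\Bigr)=\frac{x+i}{x-i}.$$
The rational expressions follow from the addition theorem
$$Z(u+w)=Z(u)+Z(w)+\frac{y(u)-y(w)}{2(x(u)-x(w))}\tag{1}$$
and these classical values of $(x,y,Z)$:

- for $m=3$: $(3,-9,1)$ at $1/3$, and $(0,3\sqrt{-3},0)$ at $1/\sqrt{-3}$;
- for $m=4$: $(1,0,0)$ at $1/2$, and $(i,2\lambda,1/\lambda)$ at $\lambda/4$.

(The rational expression for the cubic $\psi$ has a sign misprint in [A, (I.5)]; compare [G, §1.1].)

Define a root of unity $\gamma(S)$ as follows; it exists by Wilson's theorem.

- For $m=3$: $\gamma(S)^3=1$ and $\gamma(S)\equiv-\prod_{s\in S}s\pmod\pi$.
- For $m=4$: $\gamma(S)^4=(-1)^{n+1}$ and $\gamma(S)\equiv\prod_{s\in S}s$ modulo a fixed prime of $\mathbb Z[\zeta_8]$ above $\pi$.

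The *canonical root*, the *elliptic Gauss sum* of a function $f$, and its *coefficient* are
$$\theta=\gamma(S)^{-1}\prod_{s\in S}\varphi(s/\pi),\qquad \mathcal G=\frac1m\sum_{r\in U}\chi(r)f(r/\pi),\qquad \alpha=\mathcal G/\theta^{m-1}.$$
Since $\varphi(\omega u)=\omega\varphi(u)$, the number $\theta$ does not depend on $S$.

### Statement

**Theorem** (Asai [A, Theorems I.4 and II.4, Corollaries II.1 and II.2]). *In each row of the table:*

1. *$\alpha=W\bar\alpha$.*
2. *If $p\ne5$, then $\alpha=a_\pi\tau$ for a rational integer $a_\pi$ satisfying the condition in the last column.*

| row | $m$ | $p$ | $f$ | $W$ | $\tau$ | $a_\pi$ |
|---|---|---|---|---|---|---|
| 1 | 3 | $7 \bmod 18$ | $\varphi$ | $\bar\chi(3)$ | $\chi(3)$ | $1\bmod3$ |
| 2 | 3 | $13 \bmod 18$ | $1/\varphi$ | $\chi(3)$ | $\bar\chi(3)$ | $-1\bmod3$ |
| 3 | 3 | $1 \bmod 18$ | $\psi$ | $-\bar\chi(3)$ | $\chi(3)\sqrt{-3}$ | |
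| 4 | 4 | $13 \bmod 16$ | $\varphi$ | $1$ | $1$ | odd |
| 5 | 4 | $5 \bmod 16$ | $Z$ | $i\chi(2)$ | $\chi(1+i)$ | odd |
| 6 | 4 | $1 \bmod 16$ | $\psi$ | $-\bar\chi(1+i)$ | $i\sqrt2,\ \sqrt2,\ \zeta_8,\ i\zeta_8$ | |
| 7 | 4 | $9 \bmod 16$ | $\psi$ | $-i\bar\chi(1+i)$ | $i\zeta_8,\ \zeta_8,\ i\sqrt2,\ \sqrt2$ | |

*In rows 6 and 7, the four values of $\tau$ correspond to $\chi(1+i)=1,-1,i,-i$.*

Asai also excludes $p=5$, where integrality fails.

### Previous work and what is new

Asai expresses a central Hecke L-value through $\mathcal G$ and applies the functional equation. The root number is essentially a cubic or quartic Gauss sum. Its $m$-th power is elementary, and the difficulty is to decide which $m$-th root it is.

For this Asai cites the product formulas proved by Matthews in two substantial papers [M1, M2], following conjectures of Cassels [C] and McGettrick [McG]. He also uses the theory of complex multiplication and supplementary reciprocity laws. Later work [OS, G] quotes the theorem from Asai, and I know of no other proof.

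The theorem is Asai's; the contribution here is its proof. **Lemma 1 is the new idea.** It determines the missing root of unity by a congruence at $\lambda$, which comes from expanding a product to first order for $m=3$ and to second order for $m=4$.

The other ingredients have classical sources. The use of Gauss's lemma on division values goes back to Eisenstein. Lemma 3, which replaces the functional equation, is a classical identity for Kronecker's function (compare [W, Chapter VIII]). Using multiplication by $\lambda$ to obtain congruences, and the last step for row 5, follow [A]. All of these are proved below.

Beyond textbook facts about Weierstrass functions and characters, we use only the following. Put
$$e(z)=\exp\bigl((z-\bar z)/A\bigr),\qquad g(\chi)=\sum_{r\in U}\chi(r)e(r/\pi).$$
Thus $e(a+b\omega)=\exp(2\pi_0ib)$ for real $a,b$, and $e(z\mathcal O)=1$ exactly when $z\in\mathcal O$. The standard Jacobi sum calculation gives
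$$g(\chi)^3=-\pi^2\bar\pi\quad(m=3),\qquad g(\chi)^4=\pi^3\bar\pi\quad(m=4).\tag{2}$$
See [IR, §9.4 and Proposition 9.9.5], where the cubic prime is normalized as our $-\pi$. These powers do not depend on the choice of nontrivial additive character.

## 2. The product congruence

Valuations $v$ of $\overline{\mathbb Q}\subset\mathbb C$ are normalized by $v(K^\times)=\mathbb Z$. Fix one above $\lambda$, with valuation ring $R$ and maximal ideal $\mathfrak m$. Congruences modulo powers of $\lambda$ are taken in $R$.

Recall **Gauss's lemma**. If a function $F$ on $U$ satisfies $F(\omega r)=\omega^jF(r)$, then
$$\prod_{s\in S}F(as)=\chi(a)^j\prod_{s\in S}F(s)\qquad(a\in U).$$
Indeed, write $as=\varepsilon_ss'$ with $\varepsilon_s\in\mu_m$, where $s\mapsto s'$ permutes $S$. Multiplying over $s$ gives $\prod\varepsilon_s=\chi(a)$.

**Lemma 1.** *Let $(h_r)_{r\in U}$ be any units of $R$, all congruent modulo $\lambda$, with $h_{\omega r}=\omega^kh_r$. Put $\hat h_s=\sum_{r\in U}h_r\,e(rs/\pi)$. Then*
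$$\prod_{s\in S}\bigl(-\hat h_{1/s}\bigr)\equiv-\nu\,g(\chi^k)\prod_{s\in S}h_s\pmod{\lambda^{m-1}},$$
*where $\nu=1$ for $m=3$, and $\nu=(-1)^{n(n-1)/2}$ for $m=4$.*

*Proof.* After scaling by a unit, write $h_r=1+\lambda t(r)$ with $t(r)\in R$. For $a\in U$ and $T\in R^S$, put
$$b_a=-e(a/\pi),\qquad T_a=(t(as))_{s\in S},\qquad P(T)=\prod_{s\in S}\bigl(1+\lambda T(s)\bigr).$$
Then $\sum_ab_a=1$ and $-\hat h_{1/s}=\sum_ab_ah_{as}$. Together with Gauss's lemma, this gives
$$\prod_s\bigl(-\hat h_{1/s}\bigr)=P\Bigl(\sum_ab_aT_a\Bigr),\qquad -g(\chi^k)\prod_sh_s=\sum_ab_aP(T_a).\tag{3}$$
Modulo $\lambda^2$ the polynomial $P$ is affine, so the two expressions agree. This proves the case $m=3$.

Let $m=4$. Modulo $\lambda^3$, $P$ is an affine function plus $\lambda^2Q$, where $Q$ is the second elementary symmetric polynomial. Since $Q$ is a quadratic form and $\sum b_a=1$,
$$D:=\sum_ab_aQ(T_a)-Q\Bigl(\sum_ab_aT_a\Bigr)=\sum_{\{a,a'\}}b_ab_{a'}\,Q(T_a-T_{a'}),$$
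where the last sum is over unordered pairs of distinct elements.

We compute $D$ in $R/\lambda$, where $2=0$ and $t(ir)=t(r)+1$. For each $r$, the function $s\mapsto t(s)-t(rs)$ is then defined on $U/\mu_4$. So changing $a$ only permutes the coordinates of $T_a-T_{ar}$, and
$$q(r)=Q(T_a-T_{ar})$$
is independent of $a$. It satisfies
$$q(r)=q(1/r)=q(-r),\qquad q(-1)=0,\qquad q(i)=Q(1,\dots,1)=\tbinom n2 .$$

For $r\ne-1$ we have $\sum_ab_ab_{ar}=\sum_ae(a(1+r)/\pi)=-1$. Grouping the pairs $\{a,a'\}$ by their ratio therefore gives
$$D=\sum_{\{r,1/r\},\ r\ne\pm1}q(r)\quad\text{in }R/\lambda .$$
The terms for $\{r,1/r\}$ and $\{-r,-1/r\}$ cancel unless these pairs coincide, which happens only for $\{i,-i\}$. Hence $D\equiv\binom n2\pmod\lambda$.

The two expressions in (3) thus differ by $2\binom n2$ modulo $\lambda^3$. Both are $1$ modulo $\lambda$, so their ratio is $\nu$ modulo $\lambda^3$. ∎

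## 3. Division values

We shall apply Lemma 1 to $h_r=h(r/\pi)$, where
$$h=3/x\quad(m=3),\qquad h=\varphi\quad(m=4).$$
In both cases $h(\omega u)=\omega^kh(u)$. The zeros and poles of $h$, $\varphi$ and $\psi$ are killed by $\lambda^{m-1}$. So their values at $r/\pi$, for $r\in U$, are nonzero algebraic numbers.

### Identities

Put $h^*(u)=h(\lambda u)$. The addition theorem for $\wp$, applied to $u$ and $-\omega u$, gives
$$x(\lambda u)=\frac{x^3-27}{\lambda^2x^2}\quad(m=3),\qquad x(\lambda u)=\frac{x^2-1}{\lambda^2x}=h^{-2}\quad(m=4).$$
In both cases it follows that
$$1-h^m=\lambda^2\,(h/h^*)^{m-2}.\tag{4}$$

For $m=3$, the formulas of §1 give $\varphi(u)\varphi(-u)=3h/(h^3-1)$. With (4) and $\sqrt{-3}=\rho\lambda$, we have
$$\varphi(u)\varphi(-u)=\bar\rho h^*=h(\sqrt{-3}\,u),\qquad \frac1{\varphi(u)}+\frac1{\varphi(-u)}=h,\qquad \psi(u)=-\frac{\varphi(u)}{\varphi(-u)}.\tag{5}$$

For $m=4$, taking square roots in (4) gives $h^*/h=\lambda(x^2-1)/(x^2+1)$, with the sign fixed by $u\to0$. Since $x(iu)=-x(u)$,
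$$\psi(iu)=1/\psi(u),\qquad \psi(u)\pm\psi(iu)=\pm\frac2\lambda\,h^*h^{\mp1}.\tag{6}$$

### The canonical root

Multiplication by $\pi$ fixes every zero and pole of $\varphi$ in $\mathbb C/\mathcal O$. Comparing divisors gives
$$\varphi(\pi u)=C\prod_{r\bmod\pi}\varphi(u+r/\pi)$$
for a constant $C$.

Let $u_1=-1/3$ for $m=3$, and $u_1=(1+i)/4$ for $m=4$. This point is also fixed by $\pi$. We have $\varphi(u_1-u)=\psi(u)$, because both sides have the same divisor and equal $1$ at $0$. The values $\psi(r/\pi)$, $r\in U$, pair off into reciprocals by (5) or (6). Setting $u=u_1$ therefore gives $C=1$.

Now divide by $\varphi(u)$ and let $u\to0$. We get $\prod_{r\in U}\varphi(r/\pi)=\pi$, that is,
$$\theta^3=\pi\quad(m=3),\qquad\theta^4=-\pi\quad(m=4).\tag{7}$$
The definition of $\theta$, together with (5) and Gauss's lemma when $m=3$, also gives
$$\prod_{s\in S}h_s=\gamma(S)^k\eta,\qquad\text{where }\ \eta=\begin{cases}\chi(\sqrt{-3})\,\theta^2&(m=3),\\ \theta&(m=4).\end{cases}\tag{8}$$

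**Lemma 2.** *The $h_r$ are algebraic integers and are units away from $\pi$. Each $h_{\lambda r}/h_r$ is a unit. All the $h_r$ are congruent to one another modulo $\lambda$, and to $1$ modulo $\mathfrak m$.*

*Proof.* Let $v$ be any valuation. By (4),
$$(m-2)\,v(h_{\lambda r})=2v(\lambda)+(m-2)\,v(h_r)-v(1-h_r^m).$$
So in the sequence $v(h_r),v(h_{\lambda r}),v(h_{\lambda^2r}),\dots$, a negative term is followed by a positive one, and a positive term by one at least as large. The sequence is periodic, so it is constant and nonnegative. With (7) and (8), this proves the first two sentences.

Now let $v$ be the valuation of $R$. Choose $r,s$ minimizing $j=v(h_r-h_s)$, and suppose $j<1$. Then $v(h_r-\varepsilon h_s)=j$ for every $\varepsilon\in\mu_m$, so $v(h_r^m-h_s^m)=mj$.

The units $X=h_r/h_{\lambda r}$ and $Y=h_s/h_{\lambda s}$ satisfy $v(X-Y)\ge j$. For $m=4$ they also satisfy $v(X+Y)\ge j$. Hence (4) gives
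$$mj=2+v(X^{m-2}-Y^{m-2})\ge2+(m-2)j,$$
which contradicts $j<1$.

Finally, $h_r^m\equiv1\pmod{\mathfrak m}$ by (4). Since $m$ is a power of the residue characteristic, $h_r\equiv1\pmod{\mathfrak m}$. ∎

## 4. The Fourier transform of the division values

**Lemma 3.** *For $\beta,s\in\mathcal O$ with $\beta\ne0$,*
$$\sum_{r\bmod\beta}Z(r/\beta)\,e(rs/\beta)=\beta\,\overline{Z(s/\beta)}.$$

*Proof.* If $\beta\mid s$, both sides vanish because $Z$ is odd. Otherwise put $w=\overline{s/\beta}$ and
$$\Theta(z)=\exp(-z\bar w/A)\,\frac{\sigma(z+w)}{\sigma(z)\sigma(w)}=\frac1z+\varpi Z(w)+O(z).$$
For $\ell\in\mathcal O$, the law $\sigma(z+\ell)=\pm\exp\bigl(\bar\ell(z+\ell/2)/A\bigr)\sigma(z)$ gives $\Theta(z+\ell)=e(-\ell s/\beta)\Theta(z)$. Compare the two functions
$$\beta\,\Theta(\beta z)\qquad\text{and}\qquad\varpi\sum_{r\bmod\beta}e(rs/\beta)\,Z(z+r/\beta).$$
The second is meromorphic, because its coefficients sum to zero and so the terms in $\bar z$ cancel. Both are elliptic, with simple poles at the points $-r/\beta$ and residues $e(rs/\beta)$. Their difference is therefore constant.

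Under $z\mapsto z+\ell/\beta$, both are multiplied by the nontrivial character $e(-\ell s/\beta)$, so the constant is zero. Subtract $1/z$ from both and let $z\to0$. ∎

For each row of the theorem, symmetrize $f$ by putting
$$\Phi(u)=\frac1{|\mathcal O^\times|}\sum_{\varepsilon\in\mathcal O^\times}\chi(\varepsilon)f(\varepsilon u).$$
Then
$$\mathcal G=\frac1m\sum_{r\in U}\chi(r)\Phi(r/\pi)=\sum_{s\in S}\chi(s)\Phi(s/\pi).$$

The next table gives $\Phi$ in two ways. The closed form follows from $\chi(\omega)=\omega^n$, (5) and (6). The expansion
$$\Phi(u)=\sum_{t\bmod\delta}c(t)\,Z(u+t/\delta)$$
is read off from the definitions of $\varphi$ and $\psi$, except in row 2, where it is (1) with $w=\pm1/\sqrt{-3}$. We set $c=0$ on residue classes not listed.

| row | $\Phi$ | $\delta$ | $t$ | $c(t)$ | $\kappa$ |
|---|---|---|---|---|---|
| 1 | $\bar\rho hh^*/2$ | $3$ | $\pm\mu_3$ | $-\bar t/6$ | $-1$ |
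| 2 | $h/2$ | $\sqrt{-3}$ | $\pm1$ | $-t/(2\sqrt{-3})$ | $-1$ |
| 3 | $1-\bar\rho h^2h^*/2$ | $3$ | $\pm\mu_3$ | $t/6$ | $1$ |
| 4 | $h$ | $2$ | $1,\ i$ | $-\lambda t^2/2$ | $i$ |
| 5 | $Z$ | $1$ | $1$ | $1$ | $1$ |
| 6 | $h^*/(\lambda h)$ | $2+2i$ | $\mu_4$ | $\lambda t/4$ | $1$ |
| 7 | $-hh^*/\lambda$ | $2+2i$ | $\mu_4$ | $\lambda\bar t/4$ | $-i$ |

In each row, $c$ is a constant times a primitive character modulo $\delta$. Hence
$$\sum_{t'\bmod\delta}\overline{c(t')}\,e(tt'/\delta)=\kappa\,\delta\,c(t)\qquad\text{for all }t.\tag{9}$$
The tabulated constant $\kappa$ is found by taking $t=1$ and using these values:

- for $m=3$: $e(\pm\varepsilon/3)=\varepsilon^{\pm1}$ for $\varepsilon\in\mu_3$, and $e(\pm1/\sqrt{-3})=\rho^{\pm1}$;
- for $m=4$: $e(1/2)=1$, $e(i/2)=-1$, $e(\pm1/(2+2i))=\mp i$, and $e(\pm i/(2+2i))=\pm i$.

Apply Lemma 3 with $\beta=\delta\pi$, writing its two variables as $\delta r+\pi t$ and $\delta s+\pi t'$. Since $\pi\equiv1\pmod\delta$, it reads
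$$\sum_{r\bmod\pi}\ \sum_{t\bmod\delta}Z\Bigl(\frac r\pi+\frac t\delta\Bigr)\,e\Bigl(\frac{\delta rs}\pi\Bigr)\,e\Bigl(\frac{tt'}\delta\Bigr)=\delta\pi\,\overline{Z\Bigl(\frac s\pi+\frac{t'}\delta\Bigr)}.$$
Multiply by $\overline{c(t')}$, sum over $t'$, and use (9):
$$\kappa\sum_{r\bmod\pi}\Phi(r/\pi)\,e(\delta rs/\pi)=\pi\,\overline{\Phi(s/\pi)}.\tag{10}$$
This derivation uses only $\pi\equiv1\pmod\delta$. So (10) holds for each tabulated function and every $\pi$, whichever row $p$ belongs to.

## 5. The Gauss sum

**Proposition 4.** *We have*
$$g(\chi)=-\theta^2\bar\theta\quad(m=3),\qquad g(\chi)=i^{n^2}\chi(2)\,\theta^3\bar\theta\quad(m=4).$$

*Proof.* Take $(\delta,\kappa)$ from row 2 if $m=3$, and from row 4 if $m=4$. Since $h(0)=0$, equation (10) says $\kappa\hat h_{\delta s}=\pi\overline{h_s}$.

The set $S^{-1}$ also represents $U/\mu_m$, and $\gamma(S^{-1})=\overline{\gamma(S)}$. So Gauss's lemma and (8) give
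$$\prod_{s\in S}\bigl(-\hat h_{1/s}\bigr)=(-\pi/\kappa)^n\,\chi(\delta)^k\,\gamma(S)^k\,\bar\eta .$$
By Lemma 2, we may apply Lemma 1 to the left side. Since $\pi\equiv1\pmod{\lambda^{m-1}}$, we obtain
$$g(\chi^k)\equiv-\nu\,(-\kappa)^{-n}\,\chi(\delta)^k\,\bar\eta/\eta\pmod{\lambda^{m-1}}.$$
Insert $\eta$ and use (7), together with $\nu i^n=i^{n^2}$ for $m=4$:
$$g(\bar\chi)\equiv-\theta\bar\theta^2\pmod{\lambda^2}\quad(m=3),\qquad g(\chi)\equiv i^{n^2}\chi(2)\,\theta^3\bar\theta\pmod{\lambda^3}\quad(m=4).$$

By (2) and (7), the two sides of each congruence are units of $R$ with the same $m$-th power. Distinct $m$-th roots of unity are incongruent modulo $\lambda^{m-1}$, so both congruences are equalities. For $m=3$, take complex conjugates. ∎

These are the Cassels–Matthews product formulas, written for our additive character. If $\pi=a+b\omega$, the usual sum $\sum_{r=1}^{p-1}\chi(r)\exp(2\pi_0ir/p)$ equals $\chi(-b)g(\chi)$.

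## 6. Proof of the theorem

### Part 1

Conjugate (10), multiply by $\chi(s)/m$, and sum over $s\in U$. This gives
$$\bar\pi\,\mathcal G=\bar\kappa\,\bar\chi(-\delta)\,g(\chi)\,\overline{\mathcal G}.$$
Substitute $\mathcal G=\alpha\theta^{m-1}$, and use Proposition 4 and (7). We get $\alpha=W\bar\alpha$ with
$$W=-\bar\kappa\,\bar\chi(\delta)\quad(m=3),\qquad W=-(-i)^{n^2}\,\bar\kappa\,\chi(2)\,\bar\chi(\delta)\quad(m=4).$$
The seven pairs $(\delta,\kappa)$ give the seven stated values of $W$. In row 2, use $\bar\chi(\sqrt{-3})=\chi(\sqrt{-3})^2=\chi(3)$.

In every row $W=\tau/\bar\tau$. For row 5 this follows from $i\chi(2)=\chi(2i)=\chi(1+i)^2$. Hence $a_\pi:=\alpha/\tau$ is real.

### The number $a_\pi$ is rational

For $m=4$, equation (1) gives $Z((1+i)u)-\lambda Z(u)=i/h(u)$. So in row 5,
$$d\,\mathcal G=i\sum_{s\in S}\chi(s)/h_s,\qquad\text{where } d=\bar\chi(1+i)-\lambda\ne0.\tag{11}$$

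An automorphism of $\overline{\mathbb Q}/K$ commutes with the group law on the curve and with multiplication by $\omega$, which is $(x,y)\mapsto(\omega^{-2}x,\omega^{-3}y)$. It therefore acts on the cyclic group of $\pi$-division points as multiplication by some $a\in U$.

It multiplies $\mathcal G$ by $\bar\chi(a)$, using (11) in row 5. By Gauss's lemma, it multiplies $\prod_S\varphi(s/\pi)$ by $\chi(a)$. The product of these two numbers, which is $\pm\pi\gamma(S)\alpha$, thus lies in $K$.

In every row $\gamma(S)\tau\in K$. Hence $a_\pi\in K\cap\mathbb R=\mathbb Q$.

### The number $a_\pi$ is an integer

Since $\gamma(S)\alpha\in K$, an inequality $v(\alpha)>-1$ implies $v(\alpha)\ge0$. By (7), $v(\theta^{m-1})$ is $1-1/m$ above $\pi$ and zero elsewhere. So $\alpha$ is integral provided that
$$v(\mathcal G)>-1/m\ \text{ above }\pi,\qquad v(\mathcal G)>-1\ \text{ elsewhere}.\tag{12}$$
It suffices to check one valuation above each prime of $K$. We use Lemma 2 and the closed forms of $\Phi$.

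- In rows 1–3, $2\Phi(s/\pi)$ is integral. Choose $S=-S$. The terms for $s$ and $-s$ are equal, so $\mathcal G$ is integral.
- In row 4, every term of $\mathcal G$ is integral.
- In rows 6 and 7, $\lambda\mathcal G$ is a sum of $n$ algebraic integers, each $1$ modulo $\mathfrak m$. As $n$ is even, $\lambda\mathcal G\in\mathfrak m$, and (12) holds.

In these six rows, $a_\pi\gamma(S)\tau\in\mathcal O$. The element $\gamma(S)\tau\in\mathcal O$ has norm $1$, $2$ or $3$, which is squarefree. Therefore $a_\pi\in\mathbb Z$.

In row 5, let $v$ lie above $\pi$. The numbers $v(h_s)$, $s\in S$, are nonnegative and have sum $1/4$. Since $p>5$, we have $\lambda^4=-4\not\equiv1\pmod\pi$, so $s$ and $\lambda s$ lie in different cosets of $\mu_4$. But $v(h_s)=v(h_{\lambda s})$, so $v(h_s)\le1/8$.

Away from $\pi$ the $h_s$ are units. By (11), $d\,\mathcal G$ therefore satisfies (12), and
$$d\alpha=a_\pi\bigl(1-\lambda\chi(1+i)\bigr)\in\mathbb Z[i].$$
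The imaginary part of this number is $\pm a_\pi$, so again $a_\pi\in\mathbb Z$.

### The congruences

Work modulo $\mathfrak m$. All $m$-th roots of unity and all $h_r$ are $1$, and so is $\theta$ by (7). Hence $a_\pi\equiv\mathcal G$ in rows 1, 2, 4 and 5.

In rows 1 and 2 this gives $a_\pi\equiv n/2\equiv-n\pmod3$, which is $1$ and $-1$ respectively. In row 4 it gives $a_\pi\equiv n\equiv1\pmod2$. The same holds in row 5 by (11), since $d\equiv1\pmod{\mathfrak m}$. ∎
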